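# Single-Node PageRank as the Bias of a Coin: A Short Proof of the $\tilde O(\min\{d_t,\sqrt m\})$ Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang and Wei proved that the PageRank of a node $t$ in an undirected graph with $m$ edges can be estimated to constant relative error in $\tilde O(\min\{d_t,\sqrt m\})$ expected time, where $d_t$ is the degree of $t$. The analysis of their algorithm, *SetPush*, takes several pages. Wang later obtained the bound more simply with a different algorithm, *BackMC*.

We give a shorter proof than either. Up to a known scale factor, the PageRank of $t$ is the heads probability of a coin that can be flipped in constant expected time. One application of the AM–GM inequality bounds this probability from below, so it suffices to flip the coin and count heads. The proof needs no Personalized PageRank, no reversibility property, and no variance other than that of a binomial. One further induction proves the original theorem about SetPush, with its original constants.

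## 1 Introduction

PageRank [1] scores each node of a graph by the probability that a randomly started, randomly stopped walk ends there. Often only one score is wanted, and the graph is too large to read. The *single-node PageRank* problem asks for the score $\pi(t)$ of a given node $t$, within a small relative error, after inspecting as little of the graph as possible.

**The Bound on Undirected Graphs.** The main result of Wang and Wei [2, Theorem 2] can be read at two levels. As a complexity bound, it says that $\tilde O(\min\{d_t,\sqrt m\})$ expected time suffices on undirected graphs. As literally stated, it says that SetPush attains this bound with an explicit threshold and an explicit cost. We prove both.

**Limitations of Existing Proofs.** The proof in [2] expands the estimator over multi-hop Personalized PageRank (PPR) values and unrolls its variance round by round. The simplest proof of the complexity bound that we know of is the analysis of BackMC [3]. It still passes through pairwise PPR values and their reversibility, and it says nothing about SetPush. Table 1 compares the arguments.

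**Table 1: What each proof uses.**

| Step | Wang and Wei [2] | BackMC [3] | This paper |
|---|---|---|---|
| Relating the estimator to $\pi(t)$ | multi-hop PPR, reversibility | PPR, reversibility | the defining equation |
| Lower bound on $\pi(t)$ | Cauchy–Schwarz, then AM–GM | as in [2] | AM–GM |
| Variance for the complexity bound | three lemmas and an appendix | negative correlation, reversibility again | binomial |
| Guarantee for SetPush | the same argument | not covered | one induction |

### 1.1 Our Contributions

- **A Shorter Proof of the Complexity Bound.** We prove the bound $O(\min\{d_t,\sqrt m\})$ from the definition of PageRank. The whole argument is Section 5.1.
- **The Original Theorem with the Original Constants.** Sections 5.2 and 5.3 prove the SetPush guarantee. Our Lemma 3 replaces Lemmas 2–6, Theorem 1 and the appendix of [2].
- **No Logarithm in SetPush.** A variant of the same induction shows that SetPush, with a different threshold, matches the optimal bound of BackMC. To our knowledge this is new. It is not needed for the main proof and appears in the Appendix.

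## 2 Preliminaries

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes, $m$ edges and no isolated node. Node $v$ has neighbor set $N(v)$ and degree $d_v$. Fix a constant $\alpha\in(0,1)$, and write
$$\beta=1-\alpha,\qquad K=\min\left\{d_t,\ \sqrt{\frac{m}{2\beta}}\right\}.$$

**PageRank.** The PageRank vector $\pi$ is the solution of
$$\pi(v)=\frac{\alpha}{n}+\beta\sum_{u\in N(v)}\frac{\pi(u)}{d_u}\qquad(v\in V).\tag{1}$$
The solution is unique, because the right-hand side is an $\ell_1$-contraction with factor $\beta$.

**Problem Definition.** Given $t\in V$ and constants $c,p_f\in(0,1)$, a random number $\hat\pi(t)$ is a *$(c,p_f)$-approximation* if $|\hat\pi(t)-\pi(t)|\le c\,\pi(t)$ with probability at least $1-p_f$.

As in [2], the algorithm knows $n$ and $m$. Reading a degree, reading an entry of an adjacency list, and drawing a uniform or geometric random number each take constant time.

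## 3 Analysis of Existing Methods

### 3.1 The Randomized Push Method

SetPush [2] spreads mass outward from $t$ and randomly rounds every transfer below a threshold. Its analysis proves unbiasedness hop by hop, then applies the law of total variance repeatedly to sums of multi-hop PPR values.

The inequality in our Lemma 2 is due to [2], as is the idea of using the recurrence twice to obtain it. We only shorten its proof. Our Lemma 4 is their cost bound, proved again for completeness.

### 3.2 The Monte-Carlo Method

BackMC [3] is the closest earlier work. It runs random walks from $t$ and averages $d_t/(nd_v)$ over their endpoints $v$. Both the mean and the variance are computed through the reversibility of PPR [4]. This gives time $O(\min\{d_t,\sqrt m\}/d_{\min})$, where $d_{\min}$ is the minimum degree, and [3] also proves a matching lower bound.

Kwok, Wei and Yang [5] recover BackMC by applying a general linear-system solver to the degree-scaled PageRank equation, which is our Equation (2) up to scaling. They also treat Eulerian graphs and sharpen the dependence on $\alpha$. Bertram and Jensen [6] determine the complexity under additional query types.

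Our coin is a BackMC walk followed by one extra toss. Reading a linear system as the first-step equation of a walk goes back to von Neumann and Ulam [7]. The extra toss does not improve the estimator. Its purpose is to turn the unknown into a probability, which shortens the analysis.

### 3.3 Invariant-Based Analyses

Andersen, Chung and Lang [8] analyze deterministic push through an invariant that weights each residue by its future contribution. Thorup, Wang, Wei and Yang [9] turn such an invariant into a martingale to analyze random rounding on directed graphs. Our Lemma 3 uses the same idea, with heads probabilities as the weights.

## 4 Algorithm

### 4.1 Key Idea: The PageRank Coin

> **Flip$(v)$.**
> - With probability $\alpha$, stop. Return heads with probability $1/d_v$, and tails otherwise.
> - With probability $\beta$, move to a uniformly random $u\in N(v)$ and return Flip$(u)$.

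A flip visits $1/\alpha$ nodes in expectation. Let $h(v)$ be the probability that Flip$(v)$ returns heads.

> **Algorithm 1 (Counting heads).** Call Flip$(t)$ independently $n_r=\lceil K/(\alpha c^2p_f)\rceil$ times. If $H$ calls return heads, output $\hat\pi(t)=\dfrac{d_t}{n}\cdot\dfrac{H}{n_r}$.

### 4.2 The SetPush Algorithm

We restate Algorithm 1 of [2]. It has a threshold $\theta>0$, and one round maps a nonnegative *residue* vector $r$ to a random vector $r'$.

> **Push$(r)$.** For each node $u$, let $x_u=\beta r(u)/d_u$. Independently for all $u$ and all $v\in N(u)$, send an amount $X_{uv}$ from $u$ to $v$:
> - if $x_u\ge\theta$, then $X_{uv}=x_u$;
> - otherwise $X_{uv}=\theta$ with probability $x_u/\theta$, and $X_{uv}=0$ with the remaining probability.
>
> Return $r'$, where $r'(v)=\sum_{u\in N(v)}X_{uv}$.

> **Algorithm 2 (SetPush [2]).** Let $L=\log_\beta\frac{c\alpha}{2n}$, and let $r_0=e_t$ be the indicator vector of $t$. Set $r_\ell=\text{Push}(r_{\ell-1})$ for $\ell=1,\dots,\lfloor L\rfloor$. Output
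> $$\hat\pi(t)=\frac{d_t}{n}\sum_{\ell=0}^{\lfloor L\rfloor}\sum_{v\in V}\frac{\alpha\,r_\ell(v)}{d_v}.$$

Following [2], the *cost* of a run is the number of nonzero amounts sent. Residues are stored sparsely, and the loop ends if they vanish. When $0<x_u<\theta$, the recipients are found by geometric jumps along $N(u)$, in constant time per recipient plus constant time for $u$. Every node processed after the first round received an amount in the previous round. Hence the running time is $O(1+\text{cost})$.

## 5 Theoretical Analysis

### 5.1 Correctness of Counting Heads

**Lemma 1.** *For every node $v$, $\pi(v)=d_v\,h(v)/n$.*

*Proof.* Conditioning on the first step of Flip$(v)$ and multiplying by $d_v$ gives
$$d_v\,h(v)=\alpha+\beta\sum_{u\in N(v)}h(u).\tag{2}$$
Divided by $n$, this says that $v\mapsto d_vh(v)/n$ solves (1). ∎

**Lemma 2.** $h(t)\ge\alpha/K$.

*Proof.* By (2), $h(v)\ge\alpha/d_v$ for every $v$, including $t$. Substitute this back into (2), and use $1\ge\sum_{u\in N(t)}d_u/(2m)$ and then $a+b\ge2\sqrt{ab}$:
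$$\frac{d_t\,h(t)}{\alpha}\ \ge\ 1+\sum_{u\in N(t)}\frac{\beta}{d_u}\ \ge\ \sum_{u\in N(t)}\left(\frac{d_u}{2m}+\frac{\beta}{d_u}\right)\ \ge\ d_t\sqrt{\frac{2\beta}{m}}.\qquad∎$$

**Theorem 1.** *Algorithm 1 returns a $(c,p_f)$-approximation of $\pi(t)$ in expected time $O\big(K/(\alpha^2c^2p_f)\big)=O(\min\{d_t,\sqrt m\})$.*

*Proof.* The count $H$ is binomial, so its variance is at most its mean $\mu=n_rh(t)$. Lemma 2 gives $\mu\ge1/(c^2p_f)$. By Chebyshev's inequality,
$$\Pr\{|H-\mu|>c\mu\}\le\frac{1}{c^2\mu}\le p_f.$$
By Lemma 1, $\hat\pi(t)/\pi(t)=H/\mu$. The flips visit $n_r/\alpha$ nodes in expectation. ∎

This completes the proof of the complexity bound. If $d_{\min}$ is known, tossing with probability $d_{\min}/d_v$ multiplies $h$ by $d_{\min}$, and the same argument gives the bound of [3].

### 5.2 Variance Analysis of SetPush

For vectors $r$ and $f$, write $\langle r,f\rangle=\sum_v r(v)f(v)$, and let $(Wf)(u)$ be the average of $f$ over $N(u)$. Since $\mathrm E[X_{uv}]=\beta r(u)/d_u$, the vector $r'=\text{Push}(r)$ satisfies
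$$\mathrm E\langle r',f\rangle=\beta\langle r,Wf\rangle.\tag{3}$$

Let $h_k(v)$ be the probability that Flip$(v)$ returns heads after at most $k$ moves. A flip makes more than $k$ moves with probability $\beta^{k+1}$. This fact and conditioning on the first step give
$$h_0(v)=\frac{\alpha}{d_v},\qquad h_k=h_0+\beta Wh_{k-1},\qquad 0\le h-h_k\le\beta^{k+1}.\tag{4}$$

Run $k$ rounds of Push from an arbitrary $r_0=r\ge0$, and put $Y_k(r)=\sum_{\ell=0}^k\langle r_\ell,h_0\rangle$. SetPush outputs $\frac{d_t}{n}Y_{\lfloor L\rfloor}(e_t)$. Allowing an arbitrary starting vector lets us induct on the first round.

**Lemma 3.** *For all $k\ge0$ and $r\ge0$,*
$$\mathrm E[Y_k(r)]=\langle r,h_k\rangle\qquad\text{and}\qquad\mathrm{Var}[Y_k(r)]\le k\theta\,\langle r,h_k\rangle.$$

*Proof.* The case $k=0$ is immediate. For $k\ge1$, let $r'=\text{Push}(r)$, so that $Y_k(r)=\langle r,h_0\rangle+Y_{k-1}(r')$. Put
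$$Z=\langle r',h_{k-1}\rangle=\sum_u\sum_{v\in N(u)}X_{uv}\,h_{k-1}(v).$$
By (3) and (4), $\mathrm E[Z]=\langle r,h_k\rangle-\langle r,h_0\rangle$.

The terms of $Z$ are independent and nonnegative. Each is either constant or confined to $[0,\theta]$, because $h_{k-1}$ is a probability. So each has variance at most $\theta$ times its mean, and $\mathrm{Var}[Z]\le\theta\,\mathrm E[Z]$.

By induction, given $r'$, the variable $Y_k(r)$ has mean $\langle r,h_0\rangle+Z$ and variance at most $(k-1)\theta Z$. Its mean is therefore $\langle r,h_k\rangle$, and the law of total variance gives
$$\mathrm{Var}[Y_k(r)]\le(k-1)\theta\,\mathrm E[Z]+\mathrm{Var}[Z]\le k\theta\,\mathrm E[Z]\le k\theta\,\langle r,h_k\rangle.\qquad∎$$

### 5.3 Time Cost of SetPush

**Lemma 4.** *The expected cost of SetPush is at most $1/(\alpha\theta)$.*

*Proof.* By (3) with $f\equiv1$, the amounts sent in round $\ell$ have expected total $\beta^\ell$. Every nonzero amount is at least $\theta$, and $\sum_{\ell\ge1}\beta^\ell\le1/\alpha$. ∎

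**Theorem 2.** *With $\theta=\dfrac{\alpha c^2p_f}{4LK}$, SetPush returns a $(c,p_f)$-approximation of $\pi(t)$ at expected cost at most $\dfrac{4LK}{\alpha^2c^2p_f}$.*

*Proof.* Let $Y=Y_{\lfloor L\rfloor}(e_t)$. By Lemma 1, $\hat\pi(t)/\pi(t)=Y/h(t)$. Lemma 3, Equation (4) and $h(t)\ge\alpha/d_t\ge\alpha/n$ bound the bias:
$$0\le h(t)-\mathrm E[Y]\le\beta^{\lfloor L\rfloor+1}\le\beta^L=\frac{c\alpha}{2n}\le\frac c2\,h(t).\tag{5}$$
Lemma 3 also gives $\mathrm{Var}[Y]\le L\theta\,h(t)$. By Chebyshev's inequality and Lemma 2,
$$\Pr\left\{|Y-\mathrm E[Y]|>\frac c2\,h(t)\right\}\le\frac{4L\theta}{c^2h(t)}\le\frac{4L\theta K}{\alpha c^2}=p_f.$$
Outside this event, $|Y-h(t)|\le c\,h(t)$. Lemma 4 bounds the cost. ∎

For $p_f=1/3$, the threshold is
$$\theta=\max\left\{\frac{\alpha c^2}{12L\,d_t},\ \frac{\alpha c^2}{12L}\sqrt{\frac{2(1-\alpha)}{m}}\right\},$$
and the cost bound is
$$\frac{12L}{\alpha^2c^2}\cdot\min\left\{d_t,\ \sqrt{\frac{m}{2(1-\alpha)}}\right\}=\tilde O\left(\min\{d_t,\sqrt m\}\right).$$
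This is exactly Theorem 2 of [2].

## 6 Conclusion

On an undirected graph, $n\pi(t)/d_t$ is the heads probability of a cheap coin, and this probability is at least $\alpha/K$. The complexity of single-node PageRank is then bounded by the cost of estimating the bias of a coin. SetPush estimates the same probability, and each of its rounds adds at most $\theta$ to the variance-to-mean ratio guaranteed by Lemma 3. These facts give the full theorem of Wang and Wei.

## A Appendix

### A.1 Removing the Logarithmic Factor from SetPush

Nothing above depends on this appendix. We show that the factor $L$ in Theorem 2 is not inherent to SetPush.

**Theorem 3.** *Let $1\le\delta\le d_{\min}$. With $\theta=\dfrac{\alpha^2c^2p_f\,\delta}{8K}$, SetPush returns a $(c,p_f)$-approximation of $\pi(t)$ at expected cost at most $\dfrac{8K}{\alpha^3c^2p_f\,\delta}$.*

For $\delta=d_{\min}$ this is $O(\min\{d_t,\sqrt m\}/d_{\min})$, the bound shown to be optimal in [3].

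*Proof.* Wherever a flip stops, it returns heads with probability at most $1/\delta$. Hence $f_k=\delta h_k$ takes values in $[0,1]$. The function $\varphi(x)=2x-x^2$ is concave and increasing on $[0,1]$, and it satisfies
$$\beta\big(\varphi(x)+\alpha x^2\big)=\varphi(\beta x).\tag{6}$$
Applying functions to vectors entrywise, we claim that
$$\mathrm{Var}[\delta Y_k(r)]\le\frac\theta\alpha\,\langle r,\varphi(f_k)\rangle.\tag{7}$$

The case $k=0$ is immediate. For $k\ge1$, write $f=f_{k-1}$ and $r'=\text{Push}(r)$. By Lemma 3, the mean of $\delta Y_k(r)$ given $r'$ is a constant plus $\langle r',f\rangle$. The $X_{uv}$ are independent with $\mathrm{Var}[X_{uv}]\le\theta\,\mathrm E[X_{uv}]$, so $\mathrm{Var}\langle r',f\rangle\le\theta\,\mathrm E\langle r',f^2\rangle$. Therefore
$$\begin{aligned}
\mathrm{Var}[\delta Y_k(r)]
&\le\frac\theta\alpha\,\mathrm E\langle r',\varphi(f)+\alpha f^2\rangle&&\text{(total variance and induction)}\\
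&=\frac\theta\alpha\,\langle r,W\varphi(\beta f)\rangle&&\text{(by (3) and (6))}\\
&\le\frac\theta\alpha\,\langle r,\varphi(\beta Wf)\rangle&&\text{(concavity)}\\
&\le\frac\theta\alpha\,\langle r,\varphi(f_k)\rangle&&\text{(since }0\le\beta Wf\le f_k\le1\text{ by (4)).}
\end{aligned}$$
This proves (7).

Now let $Y=Y_{\lfloor L\rfloor}(e_t)$. Since $\varphi(x)\le2x$, Equation (7) gives $\mathrm{Var}[Y]\le2\theta\,h(t)/(\alpha\delta)$. By Chebyshev's inequality and Lemma 2,
$$\Pr\left\{|Y-\mathrm E[Y]|>\frac c2\,h(t)\right\}\le\frac{8\theta K}{\alpha^2c^2\delta}=p_f.$$
The bias bound (5) does not depend on $\theta$, so the approximation guarantee follows as in Theorem 2. Lemma 4 bounds the cost. ∎
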